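\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sfop}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Map}{\sfop{Map}}
\newcommand{\Fun}{\sfop{Fun}}
\newcommand{\Sub}{\sfop{Sub}}
\newcommand{\Core}{\sfop{Core}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\isContr}{\sfop{isContr}}
\newcommand{\isLoc}{\sfop{isLoc}}
\newcommand{\isBdd}{\mathsf{isBdd}}
\newcommand{\RHom}{\sfop{RHom}}
\newcommand{\eq}{\sfop{eq}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\true}{\mathsf{t\!t}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\emb}{\rightarrowtail}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cE}{\EuScript{E}}
\newcommand{\cM}{\EuScript{M}}
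\newcommand{\cS}{\EuScript{S}}
\newcommand{\cT}{\EuScript{T}}
\newcommand{\cX}{\EuScript{X}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:positive}}
\newtheorem*{thmB}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Constructing an Elementary $\infty$-Topos without Sheafification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sheaves for a Lawvere--Tierney topology on an elementary
$\infty$-topos are locally Cartesian closed and have a subobject classifier,
finite coproducts and enough universes. Assuming infinitely many inaccessible
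cardinals, we show that they \emph{need not be reflective} and \emph{need not
have pushouts}, even for the double negation topology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Elementary Toposes and Sheafification}

The theory of elementary toposes began with a theorem of Lawvere and Tierney.
For every \emph{topology} $j:\Omega\to\Omega$ on the subobject classifier, the
$j$-sheaves form an elementary topos, and their inclusion has a left exact left
adjoint, called \emph{sheafification}. Every left exact localization arises in
this way \cite[A4.3, A4.4]{elephant}. The proof needs no infinite colimits,
because the associated sheaf can be found inside a power object.

For Grothendieck $\infty$-toposes the analogous theory is well understood. Lurie
singled out the \emph{topological} localizations, which are those generated by
monomorphisms \cite[6.2.1.4]{htt}. Anel, Biedermann, Finster and Joyal showed
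that they correspond bijectively to Lawvere--Tierney topologies \cite{abfj}.
Here the existence of sheafification comes from presentability.

For the \emph{elementary $\infty$-toposes} of Shulman and Rasekh
\cite{shulman,rasekh}, presentability is not available. Rasekh posed the problem
of proving that their topological localizations are nevertheless characterized
by Lawvere--Tierney topologies, and that general left exact localizations are
classified by topologies on a specific universe
\cite[Subsection~1.6(4)]{rasekh}. Two partial results are known from homotopy
type theory. Quirin and Tabareau construct the sheafification of $n$-truncated
types by induction on $n$ \cite{qt}. Rijke, Shulman and Spitters construct it
for all types \cite{rss}, but they use a recursive higher inductive type, and
such types are not among the axioms of an elementary $\infty$-topos. See
\cite[Section~4.1]{ab} for a recent discussion of such constructions.

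In this paper we determine how much of the Lawvere--Tierney theorem holds for
elementary $\infty$-toposes. The following part does.

\begin{thmA}
Let $j$ be a topology on an elementary $\infty$-topos. The $\infty$-category of
$j$-sheaves is locally Cartesian closed. It has a subobject classifier, a strict
initial object, disjoint and universal binary coproducts, and enough closed
universes.
\end{thmA}

Our main result is that the remaining part does not.

\begin{thmB}
Assume that there are infinitely many inaccessible cardinals. Then there is an
elementary $\infty$-topos $\cE$ whose $\infty$-category of $\neg\neg$-sheaves
does not have pushouts. In particular, the $\neg\neg$-sheaves are not reflective
in $\cE$ and do not form an elementary $\infty$-topos.
\end{thmB}

The same example answers both parts of Rasekh's problem negatively. No
topological localization of $\cE$ has the topology $\neg\neg$
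(Theorem~\ref{thm:topological}), and $\cE$ has a left exact localization which
is not determined by its effect on any universe (Theorem~\ref{thm:universe}).
The inaccessible cardinals have their usual role, which is to supply universes
of spaces that are closed under dependent products.

Theorem~\ref{thm:positive} uses the construction of coproducts by Frey and Rasekh
\cite{fr}. They cut the required object out of a larger one, express its
universal property by a subobject, and test that subobject on a cover. We twice
cut out a universe. The first construction uses their object of contractibility
and gives
universes of sheaves. The second takes place in an $\infty$-topos whose objects
carry \emph{tangent objects} in a stable $\infty$-category. Subobjects do not
see the tangent objects. We can therefore impose bounds on them, and make
sheafification exceed every bound, while $\Omega$ stays countable.

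\subsection*{What about truncated objects?}

The truncated objects of $\cE$ are simply sequences $X_0\to X_1\to\cdots$ of
truncated spaces, and their sheafification is the constant sequence on
$\colim_nX_n$. This agrees with \cite{qt}. The object that we show to have no
sheafification is $\infty$-connected. We do not know whether there is a
counterexample in which all $\infty$-connected maps are equivalences.

The role of untruncated objects also separates our theorem from the closest
earlier negative result. Following Blass, Lumsdaine and Shulman exhibit a higher
inductive type that cannot be constructed in ZF, assuming the consistency of
large cardinals \cite[Section~9]{ls}. That obstruction concerns sets, for which
sheafification always exists.

\subsection*{Structure of the paper}

Section~\ref{sec:sheaves} treats sheaves in an arbitrary elementary
$\infty$-topos and proves Theorem~\ref{thm:positive}.
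Section~\ref{sec:sequences} introduces a Grothendieck $\infty$-topos $\cX$ of
sequences of parametrized objects. In Section~\ref{sec:bounded} we cut an
elementary $\infty$-topos $\cE$ out of $\cX$ (Theorem~\ref{thm:topos}) and
identify its $\neg\neg$-sheaves (Proposition~\ref{prop:stationary}). In
Section~\ref{sec:example} we choose the parameters of this construction and
prove the main theorem. Section~\ref{sec:localizations} draws the consequences
for localizations.

\subsection*{\texorpdfstring{$\infty$}{oo}-Categorical Conventions}

We follow \cite{htt}, and write $\cS$ for the $\infty$-category of spaces.
Smallness is understood up to equivalence, and full subcategories are closed
under equivalences. From Section~\ref{sec:bounded} on, we fix a small cardinal
$\kappa$ which is a limit of strongly inaccessible cardinals. The letters $\mu$
and $\nu$ then denote inaccessible cardinals below $\kappa$.

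\subsection*{Attributions}

Several ingredients of the example are borrowed. That parametrized objects of a
presentable stable $\infty$-category form an $\infty$-topos goes back to
Biedermann, Rezk and Joyal; we use the account of Hoyois \cite{hoyois}. The
passage to sequences is an iterated Artin gluing. Lo Monaco used inaccessible
cardinals to obtain elementary $\infty$-toposes inside Grothendieck ones
\cite{lomonaco}. The endofunctor in Section~\ref{sec:example} modifies the
transfinite `later' operator of guarded recursion \cite{bmss}. Obstructing an
adjoint by means of ordinal-indexed structure that is eventually trivial is a
classical device; see for instance \cite{cn}, which builds on an example of
Freyd.

\section{Some Facts about Sheaves in Elementary
\texorpdfstring{$\infty$}{oo}-Toposes}\label{sec:sheaves}

Let $\cC$ be a locally Cartesian closed $\infty$-category with a subobject
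classifier $\true:1\emb\Omega$. We write $f_*$ for the right adjoint of $f^*$,
and $\forall_f$ for its restriction to subobjects. Besides the Beck--Chevalley
condition, we need the following results.

\begin{proposition}[{\cite[Lemma~2.3, Proposition~2.7, Theorem~5.7]{fr}}]
\label{prop:fr}\
\begin{enumerate}
\item For a monomorphism $m$, the counit $m^*m_*\to\id$ is an equivalence.
\item For every map $f:Y\to A$ there is a subobject $\isContr(f)\emb A$, stable
under pullback, which is maximal iff $f$ is an equivalence.
\item $\cC$ has a strict initial object and disjoint and universal binary
coproducts.
\end{enumerate}
\end{proposition}

A \emph{universe} is a map $p:\widetilde U\to U$ such that the induced map
$\Map(A,U)\to\Core(\cC_{/A})$ is a monomorphism for all $A$. We say that $p$
\emph{classifies} its pullbacks. We call $p$ \emph{closed} if the class of these
maps contains all monomorphisms and is closed under composition, dependent
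products, and finite limits in slices. There are \emph{enough} universes of some
kind if every map is classified by one of them.

\begin{definition}\label{def:topos}
An \emph{elementary $\infty$-topos} is a locally Cartesian closed
$\infty$-category with finite limits, finite colimits and a subobject
classifier, which has enough closed universes whose classes are also closed
under finite colimits in slices.
\end{definition}

This is the definition of \cite{shulman}. Our counterexample applies equally to
the variants in \cite{rasekh} that ask for fewer closure conditions.

\subsection{Topologies and local maps}

A \emph{topology} is a map $j:\Omega\to\Omega$ which is idempotent and preserves
$\true$ and $\wedge$. It induces closure operators $S\mapsto\overline S$ on the
posets $\Sub(A)$, which preserve finite meets and commute with pullback. A
subobject $S\emb A$ is \emph{dense} if $\overline S=A$ and \emph{closed} if
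$\overline S=S$. Dense monomorphisms are stable under pullback. They are the
pullbacks of a generic one $t:1\emb J$, where $J\emb\Omega$ is the subobject
classified by $j$.

A map is \emph{local} if it is right orthogonal to all dense monomorphisms, and
$Y$ is a \emph{sheaf} if $Y\to1$ is local. We write $\Sh_j(\cC)$ for the full
subcategory of sheaves. As for any right orthogonality class, local maps are
stable under pullback and composition, and sheaves are closed under finite
limits. Moreover, a map into a sheaf is local iff its domain is a sheaf.

\begin{lemma}\label{lem:local}
Let $f:Y\to A$ be a map in $\cC$.
\begin{enumerate}
\item If $f$ is local, then so is $h_*f$ for every $h:A\to A'$.
\item The map $f$ is local iff the unit $g^*Y\to m_*m^*g^*Y$ is an equivalence
for all $g:B\to A$ and all dense $m:B'\emb B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lifting problem of a dense monomorphism against $h_*f$ transposes to a lifting
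problem of its pullback along $h$ against $f$. This proves (1).

For (2), let $Z\in\cC_{/B}$. Applying $\Map_{/B}(Z,-)$ to the unit gives the
restriction map $\Map_{/A}(Z,Y)\to\Map_{/A}(Z\times_BB',Y)$. If $f$ is local,
all these maps are equivalences. Conversely, the cases $Z=B$ say that $f$ is
local.
\end{proof}

\subsection{The object of locality}

The object of contractibility lets us express locality by a subobject.

\begin{lemma}\label{lem:isloc}
For every $f:Y\to A$ there is a subobject $\isLoc(f)\emb A$ such that a map
$g:B\to A$ factors through it iff $g^*f$ is local.
\end{lemma}
\begin{proof}
Let $\pi:A\times J\to A$ be the projection and let $m=A\times t$. Consider the
unit $\theta:\pi^*Y\to m_*m^*\pi^*Y$, and let $q$ be the structure map from its
codomain to $A\times J$. By Proposition~\ref{prop:fr}(2), a map $h$ into
$A\times J$ factors through $\forall_q\isContr(\theta)$ iff $h^*\theta$ is an
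equivalence. By the Beck--Chevalley condition, the maps $h^*\theta$ are exactly
the units in Lemma~\ref{lem:local}(2). Hence we may take
\[
\isLoc(f)=\forall_\pi\,\forall_q\,\isContr(\theta).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:positive}
Let $j$ be a topology on an elementary $\infty$-topos $\cC$. Then $\Sh_j(\cC)$
is locally Cartesian closed. It has a subobject classifier, a strict initial
object, disjoint and universal binary coproducts, and enough closed universes.
\end{theorem}
\begin{proof}
Sheaves are closed under finite limits, and under dependent products by
Lemma~\ref{lem:local}(1). This gives local Cartesian closure.

The subobject classifier is obtained as in the $1$-categorical case. The
equalizer $\Omega_j$ of $j$ and $\id$ classifies closed subobjects. Restriction
along a dense monomorphism is a bijection on closed subobjects, with inverse
given by closure, so $\Omega_j$ is a sheaf. Closed monomorphisms are local, so
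closed subobjects of sheaves are sheaves. Conversely, if $S\emb Y$ is a
monomorphism of sheaves, then $S\emb\overline S$ is a dense monomorphism of
sheaves, and hence an equivalence by the Yoneda lemma. Thus $\Omega_j$ is a
subobject classifier in $\Sh_j(\cC)$. Proposition~\ref{prop:fr}(3), applied to
$\Sh_j(\cC)$, now provides the initial object and the coproducts.

Finally, let $p:\widetilde U\to U$ be a closed universe in $\cC$, and let $p_j$
be its restriction to $U_j=\isLoc(p)$. Then $p_j$ is a universe, and it
classifies the local maps that are classified by $p$. Let $m:A'\emb A$ be dense.
Both $m^*$ and $m_*$ preserve such maps, by Lemma~\ref{lem:local}(1) and because
$p$ is closed. They are mutually inverse on such maps by
Proposition~\ref{prop:fr}(1) and Lemma~\ref{lem:local}(2). Hence
$\Map(A,U_j)\to\Map(A',U_j)$ is an equivalence. So $U_j$ is a sheaf, and so is
the domain of the local map $p_j$. Among maps of sheaves, $p_j$ classifies
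precisely those classified by $p$. It is therefore a closed universe in
$\Sh_j(\cC)$, and there are enough of these.
\end{proof}

\section{Sequences of Parametrized Objects}\label{sec:sequences}

In this section we describe the ambient $\infty$-topos of our example. It
depends on a presentable stable $\infty$-category $\cD$ and a functor
$\Phi:\cD\to\cD$ with a left adjoint $F$.

\subsection{Parametrized objects}

Let $\cT=\cT(\cD)$ be the total $\infty$-category of the Cartesian fibration
over $\cS$ classified by $X\mapsto\Fun(X,\cD)$. It is an $\infty$-topos
\cite{hoyois}. An object is a pair $W=(X,E)$ of a space and a functor
$E:X\to\cD$. We call $|W|=X$ its \emph{base} and $T_xW=E(x)$ its \emph{tangent
object} at $x$. The fiber of $\Map(W,W')\to\Map(|W|,|W'|)$ over $u$ is
\begin{equation}\label{eq:mapT}
\lim_{x\in|W|}\Map_\cD(T_xW,T_{ux}W').
\end{equation}
Limits and colimits are given by
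\begin{equation}\label{eq:limT}
\begin{aligned}
\lim_i\,(X_i,E_i)&=\bigl(\lim_iX_i,\ \lim_i\pi_i^*E_i\bigr),\\
\colim_i\,(X_i,E_i)&=\bigl(\colim_iX_i,\ \colim_i(\iota_i)_!E_i\bigr).
\end{aligned}
\end{equation}
Here $\pi_i$ and $\iota_i$ are the projections and coprojections, and
$(\iota_i)_!$ takes colimits over the fibers of $\iota_i$. The terminal object
is $(1,0)$, and $\Map((1,0),W)\simeq|W|$.

The \emph{relative tangent object} of $u:W\to W'$ at $x\in|W|$ is the fiber of
$T_xW\to T_{ux}W'$. By stability, $u$ is an equivalence iff it is one on bases
and its relative tangent objects vanish. Passing from $u$ to its diagonal shifts
the relative tangent objects by $-1$. Hence $u$ is $n$-truncated iff it is
$n$-truncated on bases and its relative tangent objects vanish. In particular,
$\Sub(W)$ is the power set of $\pi_0|W|$.

\subsection{Sequences}

Applying $F$ and $\Phi$ to tangent objects gives an adjunction on $\cT$, which
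we again write $F\dashv\Phi$.

\begin{definition}
Let $\cX$ be the $\infty$-category of sequences $Z=(Z_n)_{n\in\bN}$ of objects
of $\cT$ together with \emph{structure maps} $Z_n\to\Phi Z_{n+1}$. Formally,
$\cX$ is the pullback of $\prod_n\Fun(\Delta^1,\cT)\to\prod_n(\cT\times\cT)$
along $(Z_n)_n\mapsto(Z_n,\Phi Z_{n+1})_n$. We call $Z$ \emph{stationary} if all
its structure maps are equivalences.
\end{definition}

Mapping spaces in $\cX$ are thus given by
\begin{equation}\label{eq:mapX}
\Map(Z,Y)\simeq\eq\Bigl(\prod_n\Map(Z_n,Y_n)\rightrightarrows
\prod_n\Map(Z_n,\Phi Y_{n+1})\Bigr).
\end{equation}
If $Y$ is stationary, this becomes the limit of a tower:
\begin{equation}\label{eq:tower}
\Map(Z,Y)\simeq\lim_n\Map(Z_n,Y_n).
\end{equation}

\begin{lemma}
The $\infty$-category $\cX$ is an $\infty$-topos, and its limits and colimits
are computed levelwise.
\end{lemma}
\begin{proof}
The defining pullback is taken along right adjoints between presentable
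$\infty$-categories. So $\cX$ is presentable and limits are levelwise
\cite[5.5.3.18]{htt}. Transposing the structure maps to $FZ_n\to Z_{n+1}$
exhibits $\cX$ as a pullback along left adjoints, so colimits are levelwise too
\cite[5.5.3.13]{htt}. Each of the remaining Giraud axioms \cite[6.1.0.6]{htt}
asserts that a comparison map built from colimits and finite limits is
invertible. They are therefore inherited along the conservative functor
$\cX\to\prod_n\cT$.
\end{proof}

Evaluation at level $n$ has a left adjoint $G_n:\cT\to\cX$. The sequence $G_nW$
is empty below level $n$ and continues with $W,FW,F^2W,\dots$. We put
$P_n=G_n(1,0)$. This gives a chain of subterminal objects
$1=P_0\geq P_1\geq\cdots$, with $\Map(P_n,Z)\simeq|Z_n|$. We refer to maps
$P_n\to Z$ as \emph{points} of $Z$. Restricting a point to $P_{n+1}$ corresponds
to applying the map $|Z_n|\to|Z_{n+1}|$ that underlies the structure map. The
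slice $\cX_{/P_n}$ consists of the sequences that are empty below level $n$, so
reindexing gives an equivalence $\cX_{/P_n}\simeq\cX$.

\begin{lemma}\label{lem:sub}
Let $Z\in\cX$.
\begin{enumerate}
\item Subobjects of $Z$ correspond to families of subsets
$S_n\subseteq\pi_0|Z_n|$ such that $S_n$ is mapped into $S_{n+1}$.
\item The points of $Z$ are jointly effectively epimorphic.
\item A subobject $S$ is $\neg\neg$-dense iff every element of every
$\pi_0|Z_n|$ is mapped into $S_k$ for some $k\geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monomorphisms in $\cX$ are levelwise, and a map in $\cT$ factors through a
subobject iff it does so on bases. This proves (1). It follows that no proper
subobject contains all points, which is (2). By (1), $\neg S$ consists of the
elements that are never mapped into $S$. Since $S$ is dense iff $\neg S$ is
empty, (3) follows.
\end{proof}

\section{Bounded Maps}\label{sec:bounded}

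In this section we cut an elementary $\infty$-topos out of $\cX$. In addition to
$\cD$ and $\Phi$, we fix the following data.

\begin{definition}\label{def:bounds}
A \emph{system of bounds} is an increasing family of full subcategories
$\cD_\mu\subseteq\cD$, indexed by the inaccessible cardinals $\mu<\kappa$, such
that
\begin{enumerate}
\item $\cD_\mu$ is closed under $\mu$-small limits, $\mu$-small colimits and
$\Phi$;
\item $\cD_\mu$ has $\mu$-small mapping spaces, and is $\nu$-small for all
$\nu>\mu$.
\end{enumerate}
A map in $\cT$ is \emph{$\mu$-bounded} if its map of bases has $\mu$-small
fibers and its relative tangent objects lie in $\cD_\mu$. A map in $\cX$ is
\emph{$\mu$-bounded} if it is so at every level. An object is $\mu$-bounded if
its map to the terminal object is.
\end{definition}

By \eqref{eq:limT}, $\mu$-bounded maps are stable under pullback, and they are
detected on points:
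\begin{equation}\label{eq:points}
\parbox{0.82\textwidth}{a map $Y\to Z$ in $\cX$ is $\mu$-bounded iff the object
$(z^*Y)_n$ of $\cT$ is $\mu$-bounded for every $n$ and every point $z:P_n\to Z$.}
\end{equation}
The equivalences $\cX_{/P_n}\simeq\cX$ respect boundedness. By
Definition~\ref{def:bounds}(2), the $\mu$-bounded objects of $\cX$ form a
$\nu$-small $\infty$-category for $\nu>\mu$.

\subsection{Closure properties}

The only closure property that needs a computation concerns exponentials.

\begin{lemma}\label{lem:exp}
If $A,B\in\cX$ are $\mu$-bounded, then so is the object $(B^A)_0$ of $\cT$.
\end{lemma}
\begin{proof}
The base of $(B^A)_0$ is $\Map(A,B)$. The objects $A_n$, $B_n$ and
$\Phi B_{n+1}$ are $\mu$-bounded. Since $\mu$ is inaccessible, $\Map(A,B)$ is
$\mu$-small by \eqref{eq:mapT} and \eqref{eq:mapX}.

Let $s:A\to B$. By \eqref{eq:mapT} and adjunction, $T_s(B^A)_0$ represents the
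functor $H:\cD\op\to\cS$ that sends $d$ to the fiber over $s$ of the map
\[
\Map(G_0(1,d)\times A,B)\longrightarrow\Map(A,B)
\]
induced by $(1,0)\to(1,d)$. The $n$-th level of $G_0(1,d)\times A$ has base
$|A_n|$ and tangent objects $F^nd\oplus T_aA_n$. Let $W$ be $B_n$ or
$\Phi B_{n+1}$, and let $u:A_n\to W$ be the map determined by $s$. Since
$\oplus$ is also the coproduct, \eqref{eq:mapT} shows that the fiber of
\[
\Map((1,F^nd)\times A_n,W)\longrightarrow\Map(A_n,W)
\]
over $u$ is, naturally in $d$,
\[
\lim_{a\in|A_n|}\Map_\cD(F^nd,T_{ua}W)\simeq
\Map_\cD\Bigl(d,\ \Phi^n\lim_{a\in|A_n|}T_{ua}W\Bigr).
\]
The representing object on the right lies in $\cD_\mu$. Taking fibers in
\eqref{eq:mapX}, we see that $H$ is an equalizer of countable products of such
functors. By the Yoneda lemma and Definition~\ref{def:bounds}(1), $H$ is
represented by an object of $\cD_\mu$.
\end{proof}

\begin{lemma}\label{lem:closure}
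The $\mu$-bounded maps of $\cX$ include all monomorphisms, the map $\Omega\to1$,
and all maps between $\mu$-bounded objects. They are closed under composition,
under $\mu$-small limits and colimits in slices, and under dependent products.
\end{lemma}
\begin{proof}
Monomorphisms and $\Omega\to1$ are truncated, so their relative tangent objects
vanish. The bases $|\Omega_n|=\Sub(P_n)$ are countable by Lemma~\ref{lem:sub}.
For maps between $\mu$-bounded objects and for composites, we use that $\cD_\mu$
is closed under fibers and extensions, and that $\mu$-small spaces are closed
under fibers and $\mu$-small colimits.

Pullback along a point preserves limits and colimits. By \eqref{eq:points}, the
claim about slices thus reduces to the closure of the $\mu$-bounded objects of
$\cT$ under $\mu$-small limits and colimits. This follows from \eqref{eq:limT}.

Finally, let $f:A\to Z$ and $g:B\to A$ be $\mu$-bounded. By \eqref{eq:points},
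the Beck--Chevalley condition and the equivalences $\cX_{/P_n}\simeq\cX$, it
suffices to assume $Z=1$ and to show that $(f_*g)_0$ is $\mu$-bounded. This
object is the fiber of $(B^A)_0\to(A^A)_0$ over the identity, so
Lemma~\ref{lem:exp} applies.
\end{proof}

\subsection{The object of boundedness}

We now argue as in Section~\ref{sec:sheaves}. For a map $p:Y\to Z$ in $\cX$,
consider the points $z$ of $Z$ for which $z^*p$ is $\mu$-bounded. They are
closed under restriction, so by Lemma~\ref{lem:sub} they define a subobject
\[
\isBdd_\mu(p)\emb Z.
\]
By \eqref{eq:points}, a map $g$ into $Z$ factors through $\isBdd_\mu(p)$ iff
$g^*p$ is $\mu$-bounded.

\begin{lemma}\label{lem:universe}
There is a universe $p_\mu:\widetilde U_\mu\to U_\mu$ in $\cX$ that classifies
exactly the $\mu$-bounded maps. Its domain and codomain are $\nu$-bounded for
all $\nu>\mu$.
\end{lemma}
\begin{proof}
In an $\infty$-topos, every small set of maps is classified by a single
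universe. Moreover, a map is classified by this universe as soon as its
pullbacks along a jointly effectively epimorphic family are
\cite[Subsection~6.1.6 and 6.2.3.14]{htt}. Choose a universe $p$ classifying all
$\mu$-bounded maps into the objects $P_n$. By Lemma~\ref{lem:sub}(2) it
classifies all $\mu$-bounded maps. We let $p_\mu$ be its restriction to
$U_\mu=\isBdd_\mu(p)$.

The base of $(U_\mu)_n$ is the space of $\mu$-bounded maps into $P_n$, which is
$\nu$-small. Let $x:P_n\to U_\mu$ classify $Y$. Since $p_\mu$ is a universe, the
object $P_n\times_{U_\mu}P_n$ of $\cX_{/P_n}$ represents self-equivalences of
$Y$. It is thus a subobject of the exponential $Y^Y$ in $\cX_{/P_n}$, and so it
is $\mu$-bounded by Lemma~\ref{lem:closure}. At level $n$, its tangent object at
the trivial loop is $(T_x(U_\mu)_n)[-1]$. Hence $T_x(U_\mu)_n\in\cD_\mu$. This
shows that $U_\mu$ is $\nu$-bounded, and then $\widetilde U_\mu$ is
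$\nu$-bounded by composition.
\end{proof}

\begin{theorem}\label{thm:topos}
Let $\cE\subseteq\cX$ be the full subcategory of objects that are $\mu$-bounded
for some $\mu<\kappa$. Then $\cE$ is an elementary $\infty$-topos. It is closed
in $\cX$ under subobjects, finite limits, finite colimits and dependent
products.
\end{theorem}
\begin{proof}
Any finitely many objects of $\cE$, and all maps between them, are $\mu$-bounded
for a common $\mu$. By Lemma~\ref{lem:closure}, $\cE$ has the stated closure
properties and contains $\Omega$. So it is finitely complete and cocomplete,
locally Cartesian closed, and has a subobject classifier. Since there is no
largest $\mu$, the universes $p_\mu$ lie in $\cE$ by Lemma~\ref{lem:universe}.
Every map of $\cE$ is classified by one of them, and they satisfy the closure
conditions of Definition~\ref{def:topos} by Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}
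If $\kappa$ is itself inaccessible, the same argument shows that $\cE$ has all
$\kappa$-small limits and colimits, and its mapping spaces are $\kappa$-small.
The failure of sheafification below is therefore not caused by a lack of
infinite colimits.
\end{remark}

\subsection{Double negation sheaves}

\begin{proposition}\label{prop:stationary}
An object $Y$ of $\cE$ is a $\neg\neg$-sheaf in $\cE$ iff it is stationary.
\end{proposition}
\begin{proof}
Suppose that $Y$ is stationary, and let $S\emb Z$ be dense. Let $S^{(k)}\emb Z$
agree with $S$ at levels $\geq k$, and let it consist at lower levels of the
components that are mapped into $S_k$. By \eqref{eq:tower}, each map
$\Map(S^{(k)},Y)\to\Map(S,Y)$ is an equivalence. By Lemma~\ref{lem:sub}(3), $Z$
is the colimit in $\cX$ of the increasing chain $S^{(k)}$. Hence
$\Map(Z,Y)\simeq\Map(S,Y)$.

Conversely, suppose that $Y$ is a sheaf in $\cE$. Since $P_{n+1}\emb P_n$ is
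dense, the map
\begin{equation}\label{eq:restrict}
\Map(Z\times P_n,Y)\longrightarrow\Map(Z\times P_{n+1},Y)
\end{equation}
is an equivalence for all $Z\in\cE$. The exponentials $Y^{P_n}$ of $\cX$ lie in
$\cE$, so $Y^{P_n}\to Y^{P_{n+1}}$ is an equivalence by the Yoneda lemma. Hence
\eqref{eq:restrict} is an equivalence for all $Z\in\cX$. For $Z=G_nW$ we have
$Z\times P_n\simeq G_nW$ and $Z\times P_{n+1}\simeq G_{n+1}FW$. Then
\eqref{eq:restrict} is the map $\Map(W,Y_n)\to\Map(W,\Phi Y_{n+1})$ induced by
the structure map. As $W\in\cT$ is arbitrary, $Y$ is stationary.
\end{proof}

\section{Sheaves without Pushouts}\label{sec:example}

In this section we choose $\cD$, $\Phi$ and the bounds. By
Proposition~\ref{prop:stationary}, sheafifying an object amounts to making its
structure maps invertible in a universal way. To prevent this, we have to
arrange two things.
\begin{enumerate}
\item Iterating $\Phi$ must leave every $\cD_\mu$. For this we use a descending
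chain of length $\kappa$, along which $\Phi$ pushes information.
\item There must still be many sheaves, since otherwise a reflection could
simply discard the offending information. For this we use an ascending chain of
length $\kappa$, on which $\Phi$ does nothing.
\end{enumerate}

Let $\cM$ be the derived $\infty$-category of abelian groups. We call an object
of $\cM$ \emph{$\mu$-small} if its homology groups have cardinality less than
$\mu$. These objects are closed under $\mu$-small limits and colimits, and
mapping spaces between them are $\mu$-small. We put
\[
\Theta=\RHom(\bQ,-):\cM\to\cM.
\]
This functor preserves limits and $\mu$-small objects. The inclusion
$\bZ\subseteq\bQ$ induces a transformation $\varepsilon:\Theta\to\id$, and
$\Theta\varepsilon$ is an equivalence because $\bQ\otimes\bQ\simeq\bQ$.

Let $I$ be the poset with elements $a_\alpha$ and $b_\alpha$ for
$\alpha<\kappa$, ordered as follows:
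\[
a_0<a_1<\cdots<a_\alpha<\cdots<b_0>b_1>\cdots>b_\alpha>\cdots.
\]
Thus $b_0$ is the top element, and $a_\alpha$ is incomparable with $b_\beta$ for
$\beta>0$. Let $I'\subseteq I$ consist of $b_0$ and all $a_\alpha$. We set
$\cD=\Fun(I,\cM)$.

Let $\sigma:I\to I$ be the order embedding which fixes $I'$ and sends $b_\alpha$
to $b_{\alpha+1}$ for $\alpha>0$. Let $\sigma_*$ denote right Kan extension
along it. Let $Q:I\op\to\cM$ have the value $\bZ$ on $I'$ and $\bQ$ elsewhere,
with inclusions as transition maps. We define
\[
(\Phi E)(i)=\RHom\bigl(Q(i),(\sigma_*E)(i)\bigr).
\]
The functor $\Phi$ is accessible and preserves limits, so it has a left adjoint.
The pointwise formula for $\sigma_*$ gives natural equivalences
\begin{equation}\label{eq:phi}
(\Phi E)|_{I'}\simeq E|_{I'},\qquad
(\Phi E)(b_\beta)\simeq\lim_{\alpha<\beta}\Theta E(b_\alpha)\quad(\beta>0).
\end{equation}
Under these, the map $(\Phi E)(b_\beta)\to(\Phi E)(b_0)$ is the projection to
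$\Theta E(b_0)$ followed by $\varepsilon$.

\begin{definition}
Let $\cD_\mu$ consist of the diagrams $E$ with $\mu$-small values for which
there is an ordinal $0<\gamma<\mu$ with the following property: for all
$\gamma\leq\alpha<\kappa$, we have $E(b_\alpha)\simeq0$ and the map
$E(a_\alpha)\to E(b_0)$ is an equivalence. We call such a $\gamma$ a
\emph{threshold} for $E$.
\end{definition}

\begin{lemma}
The subcategories $\cD_\mu$ form a system of bounds.
\end{lemma}
\begin{proof}
The family is clearly increasing. Limits and colimits in $\cD$ are pointwise,
and fewer than $\mu$ objects of $\cD_\mu$ have a common threshold because $\mu$
is regular. So $\cD_\mu$ is closed under $\mu$-small limits and colimits.

Let $E\in\cD_\mu$ have threshold $\gamma$. The limit in \eqref{eq:phi} is
$\mu$-small for $\beta\leq\gamma$. It vanishes for $\beta>\gamma$, since it may
then be computed over $\gamma\leq\alpha<\beta$. Hence $\Phi E$ lies in
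$\cD_\mu$, with threshold $\gamma+1$.

Finally, $E$ is the left Kan extension of its restriction to the $\mu$-small
poset $\{a_\alpha,b_\alpha\mid\alpha\leq\gamma\}$. Indeed, for $\beta>\gamma$
this extension has the value $E(a_\gamma)$ at $a_\beta$ and the value $0$ at
$b_\beta$. So $E$ and the maps out of $E$ are determined on this poset, which
gives Definition~\ref{def:bounds}(2).
\end{proof}

From now on, $\cE$ is the elementary $\infty$-topos that
Theorem~\ref{thm:topos} associates with these data, and `sheaf' means
$\neg\neg$-sheaf in $\cE$. The descending chain imposes the following
restriction on sheaves.

\begin{lemma}\label{lem:vanishing}
Let $Y$ be a sheaf, let $y\in|Y_0|$, and let $E=T_yY_0$. Then
$\Theta E(b_0)\simeq0$.
\end{lemma}
\begin{proof}
Let $E_n$ be the tangent object of $Y_n$ at the image of $y$. Since $Y$ is
stationary, we have $E_n\simeq\Phi E_{n+1}$. We show by induction on
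$\beta<\kappa$, for all $n$ at once, that
$\Theta E_n(b_\beta)\to\Theta E_n(b_0)$ is an equivalence.

This is trivial for $\beta=0$. For $\beta>0$, \eqref{eq:phi} identifies the map
$E_n(b_\beta)\to E_n(b_0)$ with
\[
\lim_{\alpha<\beta}\Theta E_{n+1}(b_\alpha)\longrightarrow\Theta E_{n+1}(b_0)
\xrightarrow{\ \varepsilon\ }E_{n+1}(b_0).
\]
By the induction hypothesis the limit is taken over a nonempty chain of
equivalences, so the first map is an equivalence. The second becomes one after
applying $\Theta$. This completes the induction.

Since $Y\in\cE$, the diagram $E=E_0$ has a threshold $\gamma$. We conclude that
$\Theta E(b_0)\simeq\Theta E(b_\gamma)\simeq0$.
\end{proof}

The ascending chain supplies many sheaves. For $\alpha<\kappa$, let
$\ev_\alpha:\cT(\cD)\to\cT(\cM)$ evaluate tangent objects at $a_\alpha$. It
preserves limits and colimits, and $\ev_\alpha\Phi\simeq\ev_\alpha$ by
\eqref{eq:phi}. Every $Z\in\cX$ therefore determines a sequence
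\begin{equation}\label{eq:sequence}
\ev_\alpha Z_0\to\ev_\alpha Z_1\to\ev_\alpha Z_2\to\cdots
\end{equation}
in $\cT(\cM)$. We denote its colimit by $\ell_\alpha Z$.

\begin{lemma}\label{lem:Lalpha}
For every $\alpha<\kappa$ there is a left exact localization $L_\alpha$ of $\cE$
whose local objects are sheaves, and which inverts the same maps as
$\ell_\alpha$.
\end{lemma}
\begin{proof}
The functor $\ev_\alpha$ has a fully faithful right adjoint $R_\alpha$. It
replaces a tangent object $N\in\cM$ by the diagram which is constant at $N$ on
$\{a_\beta\mid\beta\leq\alpha\}$ and zero elsewhere. For $V\in\cT(\cM)$, the
equivalence $\ev_\alpha\Phi R_\alpha V\simeq V$ transposes to a map
$\Phi R_\alpha V\to R_\alpha V$, which is an equivalence by \eqref{eq:phi}. Its
inverse makes the constant sequence on $R_\alpha V$ into a stationary object
$r_\alpha V$ of $\cX$. By \eqref{eq:tower} we have
\[
\Map(Z,r_\alpha V)\simeq\lim_n\Map(\ev_\alpha Z_n,V)\simeq\Map(\ell_\alpha Z,V).
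\]
Thus $\ell_\alpha\dashv r_\alpha$, and the counit is an equivalence. The functor
$\ell_\alpha$ is left exact, because sequential colimits commute with finite
limits in the $\infty$-topos $\cT(\cM)$. So $L_\alpha=r_\alpha\ell_\alpha$ is a
left exact localization of $\cX$.

If $Z$ is $\mu$-bounded and $\mu>\alpha$, then $\ell_\alpha Z$ has a $\mu$-small
base and $\mu$-small tangent objects by \eqref{eq:limT}. The tangent objects of
$L_\alpha Z$ then lie in $\cD_\mu$, with threshold $\alpha+1$. So $L_\alpha$
restricts to $\cE$, and its local objects are sheaves by
Proposition~\ref{prop:stationary}.
\end{proof}

We can now write down the span of sheaves that has no pushout. For $r\in\bN$,
let $C_r\in\cD$ be constant at $\bZ/2^r$ on $I'$ and zero elsewhere.
Multiplication by $2^r$ on $\Theta(\bZ/2^r)$ is both zero and invertible, so
$\Theta(\bZ/2^r)\simeq0$. By \eqref{eq:phi}, $\Phi C_r$ agrees with $C_r$ on $I'$
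and vanishes elsewhere. Both diagrams are thus left Kan extended from $I'$, and
so $C_r\simeq\Phi C_r$. Let $C$ be the resulting stationary sequence with all
levels $(\bN,r\mapsto C_r)$, and let $C^0$ be the stationary sequence with all
levels $(\bN,0)$. Both lie in $\cE$, and the zero section gives a span of
sheaves
\begin{equation}\label{eq:span}
1\longleftarrow C^0\longrightarrow C.
\end{equation}
Let $K$ be its pushout in $\cE$. By \eqref{eq:limT}, every level of $K$ is
$(1,\bigoplus_rC_r)$.

\begin{lemma}\label{lem:obstruction}
There is no map $\eta:K\to Y$ into a sheaf such that $L_\alpha\eta$ is an
equivalence for all $\alpha<\kappa$.
\end{lemma}
\begin{proof}
Suppose that $\eta$ is such a map. The sequence \eqref{eq:sequence} consists of
equivalences for every stationary object, and hence also for the pushout $K$.
Therefore $\ell_\alpha\eta$ is equivalent to $\ev_\alpha\eta_0$, which is then an
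equivalence for all $\alpha$. So $Y_0\simeq(1,E)$ for some $E$, and the map
$\bigoplus_rC_r\to E$ is an equivalence at every $a_\alpha$. Taking for $\alpha$
a common threshold of both diagrams, we see that it is also an equivalence at
$b_0$. Thus $E(b_0)\simeq N$, where $N=\bigoplus_r\bZ/2^r$, and
Lemma~\ref{lem:vanishing} gives $\Theta N\simeq0$.

The presentation of $\bZ/2^\infty$ as the colimit of the groups $\bZ/2^r$ gives
an exact sequence $0\to N\to N\to\bZ/2^\infty\to0$. It follows that
$\Theta(\bZ/2^\infty)\simeq0$. This is false, since $\bZ/2^\infty$ is a nonzero
quotient of $\bQ$.
\end{proof}

Combining these lemmas gives the main result.

\begin{theorem}\label{thm:main}
Assume that there are infinitely many inaccessible cardinals. Then there is an
elementary $\infty$-topos $\cE$ whose $\infty$-category of $\neg\neg$-sheaves
does not have pushouts. In particular, the $\neg\neg$-sheaves are not reflective
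in $\cE$ and do not form an elementary $\infty$-topos.
\end{theorem}
\begin{proof}
Let $\kappa$ be the supremum of the first $\omega$ inaccessible cardinals, and
let $\cE$ be as above. Suppose that \eqref{eq:span} has a pushout $Y$ in
$\Sh_{\neg\neg}(\cE)$. Then the comparison map $\eta:K\to Y$ induces an
equivalence $\Map(Y,Y')\to\Map(K,Y')$ for every sheaf $Y'$. By
Lemma~\ref{lem:Lalpha} this applies to all $L_\alpha$-local objects, so every
$L_\alpha$ inverts $\eta$. This contradicts Lemma~\ref{lem:obstruction}. A
reflection of $K$ into the sheaves would be such a pushout, so $K$ has no
reflection.
\end{proof}

\section{Localizations of an Elementary
\texorpdfstring{$\infty$}{oo}-Topos}\label{sec:localizations}

We close by applying the example to the two parts of
\cite[Subsection~1.6(4)]{rasekh}.

A left exact localization $L$ of an elementary $\infty$-topos determines a
topology, for which the closure of $S\emb A$ is $A\times_{LA}LS$. The dense
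monomorphisms are those that $L$ inverts. Without presentability, there are two
ways to say that $L$ is generated by these monomorphisms. One may ask that its
local objects be exactly the sheaves, or one may ask only for the following
weaker condition.

\begin{definition}
A left exact localization $L$ is \emph{topological} if every left exact
localization that inverts the monomorphisms inverted by $L$ inverts all maps
inverted by $L$.
\end{definition}

A topological localization is determined by its topology. However, even with the
weaker definition, not every topology occurs.

\begin{theorem}\label{thm:topological}
No topological localization of $\cE$ has the topology $\neg\neg$.
\end{theorem}
\begin{proof}
Suppose that $L$ is one. Then $LK$ is a sheaf. Each $L_\alpha$ inverts the
$\neg\neg$-dense monomorphisms, because its local objects are sheaves. So each
$L_\alpha$ inverts the unit $K\to LK$, contradicting
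Lemma~\ref{lem:obstruction}.
\end{proof}

For the second part, recall that $L$ acts on a map $Y\to Z$ by the
\emph{fiberwise reflection} $Y\to Z\times_{LZ}LY$ over $Z$. We say that two left
exact localizations \emph{agree on} a universe if they give equivalent fiberwise
reflections of all maps that it classifies.

\begin{theorem}\label{thm:universe}
There is a left exact localization $\Lambda$ of $\cE$ such that, for every
universe $p$ of $\cE$, some left exact localization different from $\Lambda$
agrees with $\Lambda$ on $p$.
\end{theorem}
\begin{proof}
For $\lambda\leq\kappa$, let $\rho_\lambda:I\to I$ send $a_\alpha$ to
$a_{\alpha+1}$ for all limit ordinals $\alpha<\lambda$, and let it fix all other
elements. This is a closure operator. Hence $E\mapsto E\rho_\lambda$ is an exact
localization of $\cD$, whose local objects are the diagrams inverting all these
arrows $a_\alpha\to a_{\alpha+1}$. It preserves each $\cD_\mu$. Applying it to
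tangent objects gives a left exact localization $\Lambda_\lambda$ of $\cT$.

By \eqref{eq:phi}, $\Phi$ preserves $\Lambda_\lambda$-local objects. So for
$Z\in\cE$, the composite $Z_n\to\Phi Z_{n+1}\to\Phi\Lambda_\lambda Z_{n+1}$
extends uniquely to $\Lambda_\lambda Z_n$. By \eqref{eq:mapX}, the resulting
sequence is a reflection of $Z$ into the levelwise local objects. This defines a
left exact localization of $\cE$, which we again call $\Lambda_\lambda$. We put
$\Lambda=\Lambda_\kappa$.

A universe $p$ of $\cE$ is $\mu$-bounded for some $\mu$, and so is every map
$f:Y\to Z$ that it classifies. The comparison map
\[
Z\times_{\Lambda_\mu Z}\Lambda_\mu Y\longrightarrow Z\times_{\Lambda Z}\Lambda Y
\]
is an equivalence on bases. On the tangent objects relative to $Z$, it is the
map $E\rho_\mu\to E\rho_\kappa$, where $E$ is a relative tangent object of $f$.
This is an equivalence because $E$ has a threshold below $\mu$. So $\Lambda_\mu$
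and $\Lambda$ agree on $p$. They are different, since the object $r_\mu(1,\bZ)$
from the proof of Lemma~\ref{lem:Lalpha} is $\Lambda_\mu$-local but not
$\Lambda$-local.
\end{proof}

\end{document}
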